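# Demand with second choices: One instrument for any number of products

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine what second-choice data identify in a nonparametric model of demand for differentiated products with endogenous prices. Without any instrument, first- and second-choice shares across markets identify the demand system up to a separate relabeling of each product's demand shock. If the shocks enter utility additively, demand is identified if and only if the instruments are complete for each product's own characteristics. A single scalar instrument can therefore identify all own- and cross-price effects among any number of products. With linear random coefficients a binary instrument is enough, although first choices and the same instrument cannot distinguish the true model from plain logit. Finally, for generic mixed logit populations it suffices to ask the buyers of two products for their second choice.

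## 1 Introduction

Identification of demand for $J$ differentiated products is difficult because every market share depends on all $J$ prices and all $J$ unobserved demand shocks. With market-level data, the nonparametric argument of Berry and Haile (2014) uses $2J$ instruments, $J$ for prices and $J$ for shares. The instruments for shares can be replaced by consumer attributes (Berry and Haile, 2024) or by proxies for the shocks (Borusyak et al., 2025). Both approaches still require instruments that move the whole price vector.[^1]

Applied researchers have long drawn on another source of information. They ask buyers what they would have chosen had their first choice been unavailable.[^2] To our knowledge, it has not been established what such data identify when demand is nonparametric and prices are endogenous. We answer this question. Second choices split the simultaneous system into $J$ separate equations, each involving only one product's characteristics and shock. These equations can all share the same instrument. The argument uses no consumer attributes or proxies, and the split does not require large support.[^3]

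In Section 2, we set out the model and give the main result. A consumer's favorite among the alternatives other than product $k$ does not depend on product $k$, and her first two choices reveal this favorite. The data therefore tell us when two markets differ in product $k$ alone, even though the shocks are unobserved. Chaining such comparisons recovers each shock up to a relabeling that depends only on the product's own characteristics.

In Section 3, we show which instruments remove the relabeling. In the nonseparable model, exogenous prices suffice. Under the index restriction of Berry and Haile (2014), completeness in $2J$ variables can be replaced by completeness in two variables at a time. For additive and linear models, we give conditions that are both necessary and sufficient.

In Section 4, we ask how many second choices are needed. With none, the result for the linear model fails. Under a rank condition that holds generically, the second choices of two products' buyers do as well as those of all buyers.

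[^1]: Berry and Haile (2021) survey the literature and stress that instruments for all $J$ prices do not generally suffice. Monardo (2026) develops a lower-dimensional nonparametric model, which also uses instruments for prices and shares. Berry and Haile (2024) discuss additional structure under which consumer-level data allow fewer instruments.

[^2]: Berry et al. (2004) use second choices to estimate the taste distribution in a parametric model, leaving the mean price coefficient to be determined separately. Conlon and Mortimer (2021) show that second choices and price changes measure diversion for different groups of consumers. Conlon et al. (2023) fit finite mixtures of logits to second-choice data.

[^3]: The closest earlier result is Berry and Haile (2009). They obtain one equation per product from consumer-level data containing a special regressor with large support for every product.

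## 2 Demand with second choices

### 2.1 Model and assumptions

Consumers choose among products $j\in\{1,\dots,J\}$, $J\ge2$, and an outside option $0$. Product $j$ has an unobserved shock $\xi_j\in\mathbb R$ and observed characteristics $x_j$, including price, in an open set $\mathcal X_j\subset\mathbb R^d$. We write $\omega_j=(x_j,\xi_j)$ and $\mathcal X=\prod_j\mathcal X_j$. Other market-level covariates are held fixed. The market shares of the products are $\sigma(x,\xi)=(\sigma_1,\dots,\sigma_J)$, and $\sigma_0$ is the outside share.

**Assumption 1.** *Preferences*

(a) **Own characteristics:** A consumer of type $\theta$ chooses the alternative with the highest utility, which is $u_j(x_j,\xi_j,\theta)$ for product $j$ and $0$ for the outside option. The distribution $F$ of $\theta$ is the same in all markets.

(b) **Monotonicity:** $u_j$ is continuous in $\omega_j$, and $\xi_j\mapsto u_j(x_j,\xi_j,\theta)$ is strictly increasing and onto $\mathbb R$.

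(c) **No ties:** At every $(x,\xi)\in\mathcal X\times\mathbb R^J$, ties have probability zero.

(d) **Substitution:** $\sigma_0$ is strictly decreasing in each $\xi_j$.

The type $\theta$ may have any dimension, and the functions $u_j$ are otherwise unrestricted. The model nests the random coefficients logit of Berry et al. (1995).[^4]

A *structure* consists of $u$, $F$, and the distribution across markets of $(X,\xi,W)$, where $W$ is a vector of instruments. In each market we observe $X$, $W$ and $S=\sigma(X,\xi)$. For each product $k$ in a set $K$ of *surveyed* products, we also observe the share $S_{kj}$ of consumers who rank $k$ first and $j$ second. Until Section 4, all products are surveyed. Two structures are *equivalent* if they generate the same distribution of observables.

The next assumption is imposed on the true structure only.

**Assumption 2.** *Support*

(a) **Variation:** $(X,\xi)$ lies almost surely in a connected open set $\Omega$ whose projection on $x_j$ is $\mathcal X_j$. Every nonempty open subset of $\Omega$ has positive probability.

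(b) **Connected sections:** For each $j$, the subsets of $\Omega$ obtained by fixing $x_j$, or by fixing $\omega_j$, are connected.

Every convex $\Omega$, however small, satisfies part (b). Part (a) requires prices to vary given the demand shocks. This variation may come from cost shocks that are unobserved and correlated with $\xi$. We write $\Omega_j$ for the projection of $\Omega$ on $\omega_j$.

[^4]: Berry and Haile (2014, 2024) and Borusyak et al. (2025) do not impose part (a), so their models are more general in this respect. Proposition 5 shows that part (a) does not take the place of second choices.

### 2.2 Principal strata

Consider two markets that differ only in product $k$. By Assumption 1(a), each consumer has the same favorite $n$ among the alternatives other than $k$ in both markets. Table 1 lists the four groups that can arise.

**Table 1.** Consumer groups when only product $k$ changes

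| Group | Choice in market 1 | Choice in market 2 | Rank of $n$ in the two markets |
|---|---|---|---|
| Always buyers | $k$ | $k$ | second, second |
| Never buyers | $n$ | $n$ | first, first |
| Switchers to $k$ | $n$ | $k$ | first, second |
| Switchers from $k$ | $k$ | $n$ | second, first |

Nobody moves between two alternatives other than $k$, and those who leave $k$ go to their second choice. These are the irrelevance and next-best conditions of Kirkeboen et al. (2016). In the taxonomy of Heinesen et al. (2022), there are no irrelevance defiers and no next-best defiers.

In every group, $n$ is among the first two choices. Its distribution is therefore observed:
$$
R^k_j\equiv S_j+S_{kj}=\sigma^k_j(X_{-k},\xi_{-k}),\qquad j\ne k, \tag{1}
$$
where $\sigma^k$ denotes demand when product $k$ is removed. The two markets have the same $R^k$. The following lemma, which uses the inversion argument of Berry et al. (2013), gives the converse for markets with the same $X_{-k}$.

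**Lemma 1.** *Suppose Assumption 1 holds. Then:*

*(a) $\sigma^k$ is continuous and one-to-one in $\xi_{-k}$, and $\sigma_j$ is strictly increasing in $\xi_j$.*

*(b) $(x,\xi)\mapsto(x,\sigma(x,\xi))$ is a homeomorphism from $\mathcal X\times\mathbb R^J$ onto $\mathcal X\times\Delta$, where $\Delta=\{s: s_j>0 \text{ for all } j,\ \sum_js_j<1\}$.*

*Proof.* See Appendix A. ∎

### 2.3 Identification result

We mark a candidate structure with a tilde. By Lemma 1(b), the equation
$$
\tilde\sigma(x,G(x,\xi))=\sigma(x,\xi) \tag{2}
$$
defines a continuous map $G$ on $\mathcal X\times\mathbb R^J$. It gives the shocks that the candidate assigns to a market whose true state is $(x,\xi)$.

We say that *demand is identified* in a class of structures if every equivalent candidate in the class predicts the true effects of changing characteristics in every market. That is, $\tilde\sigma(x',G(x,\xi))=\sigma(x',\xi)$ whenever $(x,\xi)$ and $(x',\xi)$ lie in $\Omega$. By Lemma 1(b), this is the same as
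$$
G(x,\xi)=G(x',\xi)\quad\text{whenever }(x,\xi),(x',\xi)\in\Omega. \tag{3}
$$

**Lemma 2.** *Suppose two equivalent structures satisfy Assumption 1, and Assumption 2(a) holds. Then $(X,G(X,\xi),W)$ has the distribution of $(X,\tilde\xi,W)$. For each $k\in K$, the vector $G_{-k}$ takes the same value at any two points of $\Omega$ that differ only in $\omega_k$.*

*Proof.* See Appendix A. ∎

This leads to the main result, which uses no instrument.

**Proposition 1.** *Suppose Assumptions 1–2 hold and all products are surveyed.*

*(a) For every equivalent structure satisfying Assumption 1, there are continuous functions $g_j$ on $\Omega_j$, strictly increasing in $\xi_j$, such that*
$$
G_j(x,\xi)=g_j(x_j,\xi_j)\quad\text{on }\Omega,\qquad j=1,\dots,J. \tag{4}
$$

*(b) Conversely, let each $g_j$ be continuous on $\mathcal X_j\times\mathbb R$, and strictly increasing and onto $\mathbb R$ in $\xi_j$. Then (4) holds for some equivalent structure satisfying Assumption 1.*

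*Proof.* See Appendix A. ∎

If $\Omega=\mathcal X\times\mathbb R^J$, the two parts describe the same set of maps. With first choices alone, by contrast, Lemma 1(b) allows any preferences satisfying Assumption 1 to fit the data.

Proposition 1 suggests two steps. First fit any model that reproduces the first and second choices, ignoring endogeneity. Then treat the fitted shock of product $j$ as an observed outcome, which by (4) depends on $X_j$ and $\xi_j$ alone. For example, suppose second choices are proportional to shares in every market, so that $R^k_j=S_j/(1-S_k)$. Plain logit then fits, and it follows that $\log(S_j/S_0)=g_j(X_j,\xi_j)$.

Lemma 2 also shows that cross-price effects need no information beyond own-price effects.

**Corollary 1.** *Under the conditions of Lemma 2, let $(x,\xi),(x',\xi)\in\Omega$ differ only in $x_k$, where $k\in K$. If the candidate correctly predicts the effect of this change on the share of $k$, it correctly predicts the effect on every share.*

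*Proof.* The prediction is $\tilde\sigma(x',G(x,\xi))$ and the truth is $\tilde\sigma(x',G(x',\xi))$. By Lemma 2, the two shock vectors can differ only in coordinate $k$. Since $\tilde\sigma_k$ is strictly increasing in that coordinate, they coincide. ∎

## 3 Identification of demand with instruments

Each restriction below defines a class, and is imposed on both the true structure and the candidates. We call $V$ *complete for* $W$ if $\mathbb E[h(V)\mid W]=0$ implies $h(V)=0$ almost surely, for every continuous $h$ with $\mathbb E|h(V)|<\infty$. This is the condition of Newey and Powell (2003), restricted to continuous functions. The domain of $h$ is $\mathcal X_j$ when $V=X_j$ and $\Omega_j$ when $V=(X_j,\xi_j)$.

### 3.1 Assuming no separability

**Proposition 2.** *Suppose Assumptions 1–2 hold and all products are surveyed. Demand is identified in each of the following cases.*

*(a) The class requires $X_j\perp\xi_j$ for each $j$.*

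*(b) The class requires $\mathbb E[\xi_j\mid W]=Z_j$ for given components $Z_j$ of $W$, and each true pair $(X_j,\xi_j)$ is complete for $W$.*

*Proof.* See Appendix B. ∎

Part (a) covers randomized prices. Borusyak et al. (2025) identify demand in that case with the help of proxies that are complete for the whole vector of shocks. No proxy is needed here.

Part (b) is the index model of Berry and Haile (2014), in which our $\xi_j$ is the sum of an exogenous characteristic $Z_j$ and a mean-zero shock. They require completeness of all prices and shares, which by Lemma 1(b) is completeness of $(X,\xi)$. Our condition involves one product at a time and is implied by theirs.

### 3.2 Assuming additivity

**Assumption 3.** *Additive Shocks*

(a) **Additivity:** $u_j=\mu_j(x_j,\theta)+\xi_j$.

(b) **Smoothness:** The Jacobian $H=\partial\sigma/\partial\xi^\top$ exists and is continuous in $(x,\xi)$. Moreover, $\partial\sigma_l/\partial\xi_j<0$ for all $l\ne j$, including $l=0$.

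Price may still enter utility nonlinearly and differently for every consumer. Additivity makes $H$ symmetric (McFadden, 1981). Allen and Rehbeck (2019) use this symmetry to identify utility indices of observed regressors. Proposition 1 lets us apply the same idea to the latent shocks.

**Proposition 3.** *Suppose Assumptions 1–3 hold and all products are surveyed.*

*(a) On $\Omega$, the maps $G$ generated by equivalent structures in this class are exactly those of the form*
$$
G_j(x,\xi)=a\,\xi_j+b_j(x_j),\qquad j=1,\dots,J, \tag{5}
$$
*where $a>0$ is a constant and each $b_j$ is continuous.*

*(b) If the class also requires $\mathbb E[\xi_j\mid W]=0$ for all $j$, then demand is identified if and only if each $X_j$ is complete for $W$.*

*Proof.* See Appendix B. ∎

Part (b) imposes no order condition involving $J$. To illustrate, let $X_j$ be log price and suppose
$$
X_j=\pi_jW+\nu_j,\qquad \pi_j\neq0.
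$$
Here $W$ is a scalar with a density, such as an exchange rate, and $(\xi,\nu)$ is a nondegenerate mean-zero normal vector independent of $W$. Assumption 2 holds with $\Omega=\mathbb R^{2J}$. Given $W$, each $X_j$ follows a normal location family, so it is complete for $W$. All $J^2$ price effects are therefore identified in every market. The price vector is not complete for $W$, since $\mathbb E[\pi_2X_1-\pi_1X_2\mid W]=0$.

### 3.3 Assuming linear random coefficients

The *linear model* is the additive model with
$$
\mu_j=x_j^\top\beta_j+\varepsilon_j,\qquad \mathbb E[\xi_j]=0,\qquad \operatorname{Cov}(W,\xi_j)=0.
$$
The coefficients $\theta=(\beta_j,\varepsilon_j)_{j\le J}$ have an unknown joint distribution with finite means, and $X$, $W$ and $\xi$ have finite variances. To use linearity, we need the shares to determine the whole distribution of utilities.

**Assumption 4.** *Extrapolation.* One of the following holds.

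(a) **Large support:** If $(x,\xi)\in\Omega$, then $\{x\}\times\mathbb R^J\subset\Omega$.

(b) **Analyticity:** For every structure in the class, $\sigma(x,\cdot)$ is real analytic on $\mathbb R^J$.

A *mixed logit* has $\mu_j=m_j(x_j,\eta)+\epsilon_j-\epsilon_0$, where $m_j$ is continuous in $x_j$ and the $\epsilon_j$ are i.i.d. Gumbel and independent of $\eta$. It satisfies Assumptions 1, 3 and 4(b) for every distribution of $\eta$.[^5]

**Proposition 4.** *Suppose Assumptions 1–4 hold and all products are surveyed. Demand is identified in the linear model if and only if $\operatorname{Cov}(W,X_j)$ has rank $d$ for every $j$.*

*Proof.* See Appendix B. ∎

If price is the only characteristic that varies, one binary instrument identifies the demand system, provided it changes the mean price of each product. A tax levied in some markets is an example.

[^5]: The Jacobian is $\mathbb E[\operatorname{diag}(q)-qq^\top]$, where $q$ is the vector of logit probabilities given $\eta$. For complex $\xi$ with $|\operatorname{Im}\xi_l|<\pi/3$ for all $l$, each term in the logit denominator has real part at least half its modulus. Hence $q_j$ is holomorphic and bounded by 2 on this set, and so is its mean. Fox et al. (2012) also use analyticity to identify mixed logit models.

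## 4 How many second choices are needed

### 4.1 Why first choices do not suffice

We now keep the assumptions of Proposition 4 and remove the second choices.

**Proposition 5.** *Consider the linear model with $K=\varnothing$, and suppose each $\operatorname{Cov}(W,X_j)$ is square and nonsingular. Take any distribution of coefficients with finite means that satisfies Assumptions 1, 3 and 4(b), and whose inverse demand at $(X,S)$ has finite variance. Then some translate of this distribution belongs to an equivalent structure in the linear model.*

*Proof.* Let $\zeta$ be the inverse demand at $(X,S)$. Define
$$
\gamma_j=\operatorname{Cov}(W,X_j)^{-1}\operatorname{Cov}(W,\zeta_j),\qquad c_j=\mathbb E[\zeta_j-X_j^\top\gamma_j].
$$
Add $(\gamma_j,c_j)$ to $(\beta_j,\varepsilon_j)$ and set $\tilde\xi_j=\zeta_j-X_j^\top\gamma_j-c_j$. Utilities are unchanged, so the shares are $S$. The moment conditions hold by construction. ∎

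In particular, plain logit fits the data whenever the log shares have finite variances. Demand is then not identified if a change in some $x_k$ within $\Omega$ alters the true ratio $\sigma_j/\sigma_0$ for some $j\neq k$.

### 4.2 How two products may be enough

Surveys often cover only a few products, such as those of two merging firms. Without a further condition, no product can be left out. Suppose true demand is plain logit and $K=\{1,\dots,J-1\}$. A nested logit with the single nest $\{0,J\}$ and parameter $\rho\in(0,1)$ also has $R^k_j=S_j/(1-S_k)$ for $k\in K$. Writing $\delta_j=\log(S_j/S_0)$, it fits the data with
$$
\tilde\xi_J=\rho\,\delta_J,\qquad \tilde\xi_k=\delta_k-(1-\rho)\log(1+e^{\delta_J}),\quad k<J.
$$
This violates (4).

The example is exceptional. Let $J\ge3$, and let $M(x,\xi)$ be the matrix $H(x,\xi)^{-1}$ with its first row and column deleted. We call three symmetric matrices $M_1,M_2,M_3$ *rigid* if $BM_1$, $BM_2$ and $BM_3$ are all symmetric only when $B$ is a multiple of the identity. This is a rank condition on a linear system in $B$. The next assumption concerns the true structure only.

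**Assumption 5.** *Rank.* Every nonempty open subset of $\Omega$ contains three points that differ only in $\xi_1$ and at which the values of $M$ are rigid.

In plain logit, changing $\xi_1$ only rescales $M$, so the condition fails. It asks that product 1 draw consumers selectively, so that improving it changes the pattern of substitution among the other products.

**Proposition 6.** *Suppose $J\ge3$, Assumptions 1–5 hold, and $K=\{1,2\}$. Then the conclusions of Propositions 3 and 4 hold in the class of structures satisfying Assumptions 1, 3 and 4.*

*Proof.* See Appendix C. ∎

**Proposition 7.** *Let $J\ge3$ and fix $\beta^*\in\mathbb R^d$. There is a population $F^*$ of finitely many logit types, all with slope $\beta^*$, with the following property. For every mixed logit population $F$ and every open $\Omega$, the population $(1-t)F+tF^*$ satisfies Assumption 5 for all but countably many $t\in[0,1]$.*

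*Proof.* See Appendix C. ∎

This is the sense in which the rank condition is generic. Every mixed logit population satisfies it after an arbitrarily small share of consumers is replaced. Substitution between any two products is then identified even if neither product's buyers are surveyed.

## 5 Conclusion

We showed that first and second choices identify a nonparametric demand system up to a relabeling of each product's shock. Instruments are needed only to remove these relabelings, one product at a time. In additive models, the number of instruments need not grow with the number of products.

The results require second choices from many markets with a common distribution of tastes, and price variation beyond that caused by demand shocks. They do not cover a survey conducted in a single market, and we have not studied estimation. They may also apply where centralized admission systems record rankings every year, as in school and college choice.

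# Appendix

## A Proof of Identification Without Instruments

### A.1 Inversion

We first prove Lemma 1.

*Proof.* Shares from any menu are continuous by Assumptions 1(b)–(c) and dominated convergence.

Fix $x$ and a menu consisting of the outside option and a set $N$ of products. Let $\xi\ne\xi'$ agree outside $N$. After exchanging them if necessary, the set $N_+=\{j:\xi'_j>\xi_j\}$ is nonempty. Anyone who chooses from $N_+$ at $\xi$ also does so at $\xi'$.

Let $\xi''$ be the coordinatewise maximum of $\xi$ and $\xi'$. By Assumption 1(d), a positive mass of consumers have negative utility from every product at $\xi$ and positive utility from some product at $\xi''$. That product lies in $N_+$ and has the same utility at $\xi'$. The products outside $N_+$ still have negative utility at $\xi'$. These consumers therefore move from the outside option into $N_+$, and the total share of $N_+$ rises strictly.

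Hence $\sigma$ and $\sigma^k$ are one-to-one in the shocks. The case $N_+=\{j\}$ shows that $\sigma_j$ is strictly increasing in $\xi_j$. This proves (a).

Strict monotonicity makes all shares positive, including $\sigma_0$, so $\sigma$ takes values in $\Delta$. By invariance of domain, the map in (b) is a homeomorphism onto its image, and $\sigma(x,\cdot)$ has an open image. Suppose $\sigma(x,\xi^n)\to s\in\Delta$. If $\xi^n_j\to\infty$ along a subsequence, then $\sigma_0\to0$. If $\xi^n_j\to-\infty$, then $\sigma_j\to0$. Both are impossible, so $\xi^n$ is bounded and $s$ lies in the image. The image is thus open and closed in the connected set $\Delta$, and equals $\Delta$. ∎

### A.2 Matching Markets

We next prove Lemma 2.

*Proof.* In the candidate structure, $\tilde\xi=\tilde\sigma^{-1}(X,S)$. In the true structure, the same function of observables equals $G(X,\xi)$. This gives the first claim.

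By (1), the candidate gives probability one to the observable event
$$
R^k=\tilde\sigma^k\big(X_{-k},\tilde\sigma^{-1}(X,S)_{-k}\big).
$$
So does the true structure. Hence
$$
\sigma^k(x_{-k},\xi_{-k})=\tilde\sigma^k\big(x_{-k},G_{-k}(x,\xi)\big) \tag{6}
$$
almost surely. By continuity and Assumption 2(a), (6) holds everywhere on $\Omega$. Its left side does not involve $\omega_k$, and $\tilde\sigma^k(x_{-k},\cdot)$ is one-to-one. This gives the second claim. ∎

### A.3 Relabeling

We now prove Proposition 1. A *box* is a product of $J$ open balls, one in each $\omega_j$. Every point of $\Omega$ lies in a box contained in $\Omega$. The *slice* $I_j(x_j)=\{\xi_j:(x_j,\xi_j)\in\Omega_j\}$ is an open interval, because it is the projection of a connected section of $\Omega$.

*Proof.* (a) Two points of such a box with the same $\omega_j$ can be joined within the box by changing the other products one at a time. By Lemma 2, no step changes $G_j$. Thus $G_j$ is locally constant on each section of $\Omega$ with $\omega_j$ fixed. By Assumption 2(b) it is constant there, which gives (4). On a box, $g_j$ equals $G_j$ with $\omega_{-j}$ held fixed, so $g_j$ is continuous.

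Now raise $\xi_j$ alone within a box. Then $\sigma_j$ rises and $G_{-j}$ is unchanged. By (2) and Lemma 1(a), $G_j$ rises. So $g_j(x_j,\cdot)$ is strictly increasing near each point of the interval $I_j(x_j)$, and hence on all of it.

(b) By invariance of domain, $(x_j,\xi_j)\mapsto(x_j,g_j(x_j,\xi_j))$ is a homeomorphism of $\mathcal X_j\times\mathbb R$. Define
$$
\tilde u_j\big(x_j,g_j(x_j,\xi_j),\theta\big)=u_j(x_j,\xi_j,\theta),\qquad \tilde\xi_j=g_j(X_j,\xi_j),\qquad \tilde F=F.
$$
Assumption 1 is preserved, and every consumer has the same utilities in every market. ∎

## B Proof of Identification With Instruments

By Lemma 2, we may take $\tilde\xi=G(X,\xi)$ throughout.

### B.1 Assuming No Separability

We prove Proposition 2.

*Proof.* (a) We use the quantile argument of Matzkin (2003). Let $\Phi$ and $\tilde\Phi$ be the distribution functions of $\xi_j$ and $\tilde\xi_j$. Both variables are independent of $X_j$, and $g_j$ is strictly increasing in $\xi_j$. Hence, for almost every value $x_j$ of $X_j$,
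$$
\tilde\Phi(g_j(x_j,\tau))=\Phi(\tau)\quad\text{for all }\tau\in I_j(x_j).
$$
By Assumption 2(a), these values are dense in $\mathcal X_j$, and $\Phi$ is strictly increasing on every slice.

Take two such values $x_j,x_j'$ and a point $\tau$ in both slices. If $g_j(x_j,\tau)<g_j(x'_j,\tau)$, then $g_j(x_j,\tau')<g_j(x'_j,\tau)$ for some $\tau'>\tau$ in $I_j(x_j)$. This gives $\Phi(\tau')\le\Phi(\tau)$, a contradiction. By symmetry, $g_j(x_j,\tau)=g_j(x'_j,\tau)$. Since $\Omega_j$ is open and $g_j$ is continuous, the equality extends to all pairs $(x_j,\tau),(x_j',\tau)\in\Omega_j$. This is (3).

(b) Subtracting the two moment conditions gives $\mathbb E[g_j(X_j,\xi_j)-\xi_j\mid W]=0$. Completeness and continuity imply $g_j(x_j,\xi_j)=\xi_j$ on $\Omega_j$, so (3) holds. ∎

### B.2 Assuming Additivity

We begin with two properties of $H$. Under Assumption 3, the function
$$
V(\xi)=\mathbb E\Big[\max\{0,\max_j(\mu_j+\xi_j)\}-\max\{0,\max_j\mu_j\}\Big]
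$$
is finite. By dominated convergence and the absence of ties, its gradient is $\sigma$. So $H$ is the Hessian of a twice continuously differentiable function, and is symmetric. Its off-diagonal entries are negative and its column sums $-\partial\sigma_0/\partial\xi_j$ are positive. It is therefore strictly diagonally dominant, with positive diagonal, and invertible.

The same holds for $\tilde H$, which we always evaluate at $(x,G(x,\xi))$. By the inverse function theorem and (2), $A=\partial G/\partial\xi^\top$ exists, is continuous in $(x,\xi)$, and satisfies
$$
H=\tilde HA. \tag{7}
$$

We now prove Proposition 3.

*Proof.* (a) By Proposition 1, $A$ is diagonal on $\Omega$, with entries $a_j(\omega_j)=\partial g_j/\partial\xi_j$. For $j\ne k$, equation (7) gives
$$
H_{jk}=\tilde H_{jk}\,a_k,\qquad H_{kj}=\tilde H_{kj}\,a_j.
$$
Both matrices are symmetric with negative off-diagonal entries, so $a_j(\omega_j)=a_k(\omega_k)>0$. On a box, the common value depends only on $\omega_1$ and also only on $\omega_2$, so it is constant. Since $\Omega$ is connected, it equals one constant $a$ throughout. Then $g_j-a\xi_j$ has zero derivative on each slice, which gives (5).

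Conversely, set $\tilde\mu_j=a\mu_j-b_j(x_j)$ and $\tilde\xi_j=a\xi_j+b_j(X_j)$. This multiplies all utilities by $a$ and preserves Assumptions 1 and 3.

(b) By (5) and the moment conditions, $b_j(X_j)$ is integrable and $\mathbb E[b_j(X_j)\mid W]=0$. Completeness gives $b_j=0$, so (3) holds.

If $X_j$ is not complete, take a continuous $h\ne0$ with $\mathbb E[h(X_j)\mid W]=0$. It is not constant. Since $\mathcal X_j$ is connected, there is a point at which $h$ is not locally constant. Relabel with $a=1$, $b_j=h$, and $b_l=0$ for $l\neq j$. The resulting structure is equivalent and satisfies the moment conditions. Since $\Omega$ is open, it violates (3) near that point. ∎

### B.3 Assuming Linear Random Coefficients

Write $\Omega_x=\{\xi:(x,\xi)\in\Omega\}$.

**Lemma 3.** *Suppose Assumptions 1, 3 and 4 hold, and fix $x$ with $\Omega_x\ne\varnothing$. Suppose each point of $\Omega_x$ has a neighborhood on which $G(x,\xi)=a\xi+b$ for some scalar $a>0$ and vector $b$. Then one pair $(a,b)$ works on all of $\mathbb R^J$, and for every $j$,*
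$$
\tilde\mu_j(x_j,\tilde\theta)\ \overset{d}{=}\ a\,\mu_j(x_j,\theta)-b_j. \tag{8}
$$

*Proof.* Under Assumption 4(a), the pair $(a,b)$ is locally constant on $\mathbb R^J$, and hence constant. Under Assumption 4(b), the identity $\tilde\sigma(x,a\xi+b)=\sigma(x,\xi)$ extends from an open set to $\mathbb R^J$. In both cases the outside shares give
$$
P\big((\tilde\mu_j+b_j)/a\le-\xi_j\text{ for all }j\big)=P\big(\mu_j\le-\xi_j\text{ for all }j\big)
$$
for every $\xi\in\mathbb R^J$. This implies (8). ∎

We now prove Proposition 4.

*Proof.* By Proposition 3(a), Lemma 3 applies. Taking means in (8) gives
$$
b_j(x_j)=a\,\mathbb E[\mu_j(x_j,\theta)]-\mathbb E[\tilde\mu_j(x_j,\tilde\theta)]=c_j+x_j^\top\gamma_j
$$
for some constants $c_j$ and $\gamma_j$. The moment conditions then give $\operatorname{Cov}(W,X_j)\gamma_j=0$. Under the rank condition, $\gamma_j=0$ and (3) holds.

Conversely, suppose $\operatorname{Cov}(W,X_j)\gamma=0$ for some $\gamma\ne0$. Relabel product $j$ alone, with $a=1$ and $b_j(x_j)=(x_j-\mathbb E X_j)^\top\gamma$. This translates $(\beta_j,\varepsilon_j)$ by a constant and preserves the moment conditions. It yields an equivalent structure in the class that violates (3). ∎

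## C Proof of Identification With Two Surveyed Products

Let $e_1,\dots,e_J$ be the unit vectors of $\mathbb R^J$, and let $e_0=0$.

### C.1 Sufficiency of the Rank Condition

We prove Proposition 6.

*Proof.* It suffices to establish (5) for every equivalent candidate. The other steps of Appendices B.2 and B.3 do not depend on $K$, and the relabelings used there preserve Assumption 4.

*The survey of product 1.* Let $B=\partial G_{-1}/\partial\xi_{-1}^\top$. By Lemma 2 and the openness of $\Omega$, we have $\partial G_{-1}/\partial\xi_1=0$ on $\Omega$, and $B$ takes the same value at points of $\Omega$ that differ only in $\xi_1$.

By (7), $AH^{-1}=\tilde H^{-1}$ is symmetric. The last $J-1$ rows of $A$ are $(0,B)$, so the lower right block of $AH^{-1}$ is $BM$. Hence $BM$ is symmetric on $\Omega$. By Assumption 5, $B$ is a multiple of the identity on a dense subset of $\Omega$. By continuity, $B=\lambda(x,\xi)I$ on all of $\Omega$.

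Fix $x$ and an open cube in $\Omega_x$. On the cube, $G_j$ depends only on $\xi_j$ for each $j\ge2$. So $\lambda=\partial G_2/\partial\xi_2=\partial G_3/\partial\xi_3$ depends only on $\xi_2$ and also only on $\xi_3$. It is therefore constant on the cube.

*The survey of product 2.* We now have $A-\lambda I=e_1v^\top$ for some vector $v$. The matrix
$$
(A-\lambda I)H^{-1}=e_1(H^{-1}v)^\top
$$
is symmetric, so $v=\kappa He_1$ for some scalar $\kappa$. Lemma 2 with $k=2$ gives $v_2=\partial G_1/\partial\xi_2=0$. Since $H_{21}<0$, it follows that $\kappa=0$ and $A=\lambda I$. The diagonal of (7) shows that $\lambda>0$.

*Dependence on $x$.* Lemma 3 now gives $G(x,\xi)=a(x)\xi+b(x)$, together with (8), for every $x$ in the projection of $\Omega$. By Assumption 1(c), $\mu_j(x_j,\theta)$ has no atoms, so its interquartile range is positive. Here quantiles are defined as left-continuous inverses. By (8),
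$$
a(x)=\frac{\operatorname{IQR}[\tilde\mu_j(x_j,\tilde\theta)]}{\operatorname{IQR}[\mu_j(x_j,\theta)]},\qquad b_j(x)=a(x)\operatorname{med}[\mu_j(x_j,\theta)]-\operatorname{med}[\tilde\mu_j(x_j,\tilde\theta)].
$$
Both depend on $x$ only through $x_j$. Using $j=1$ and $j=2$ shows that $a$ is locally constant, and hence constant on the connected projection of $\Omega$. Finally, $b_j=G_j-a\xi_j$ is continuous. This is (5). ∎

### C.2 Genericity of the Rank Condition

Finally, we prove Proposition 7.

*Proof.* For symmetric $M_1,M_2,M_3$, the linear map $B\mapsto(BM_i-M_iB^\top)_{i=1,2,3}$ has the identity in its kernel. Let $D(M_1,M_2,M_3)$ be the sum of squares of its minors of order $(J-1)^2-1$. Then $D$ is a polynomial, and the triple is rigid if and only if $D\ne0$.

*Construction of $F^*$.* We absorb $x_j^\top\beta^*$ into $\xi_j$, so that a logit type is a vector of intercepts. A type with choice probabilities $q_0,\dots,q_J$ contributes
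$$
\sum_{0\le j<l\le J}q_jq_l\,(e_j-e_l)(e_j-e_l)^\top
$$
to $H$. We evaluate $H$ at $\xi^i=iLe_1$, $i=1,2,3$, and let $L\to\infty$. For $h\in\{1,2,3\}$ we use two kinds of types.

- Type $(h)$ has intercept $-hL$ for product 1 and $-L$ for the other products. Its contribution at $\xi^i$ tends to $\tfrac14e_1e_1^\top$ if $i=h$, and to zero otherwise.
- Type $(h,j,l)$ is defined for $j<l$ in $\{0,2,\dots,J\}$. Let $c=0$ if $j=0$, and $c=L$ otherwise. The intercepts are $c$ for the products in $\{j,l\}$, $c-(h+\tfrac12)L$ for product 1, and $-L$ for the rest. Its contribution at $\xi^i$ tends to $\tfrac14(e_j-e_l)(e_j-e_l)^\top$ if $i\le h$, and to zero otherwise.

Give relative weight 1 to each of the types $(1)$, $(2)$ and $(3)$. For $2\le l\le J$, give weight 1 to $(3,0,l)$ and weight $l$ to $(2,0,l)$. For $2\le l<J$, give weight 1 to $(1,l,l+1)$.

Up to a common positive factor, $H$ at $\xi^i$ then tends to the block diagonal matrix with blocks $1$ and $Q_i$, where
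$$
Q_3=I,\qquad Q_2=I+\Lambda,\qquad Q_1=I+\Lambda+\Gamma.
$$
Here $\Lambda=\operatorname{diag}(2,\dots,J)$, and $\Gamma$ is $\sum_{l=2}^{J-1}(e_l-e_{l+1})(e_l-e_{l+1})^\top$ restricted to coordinates $2,\dots,J$. The limits are invertible, so $M$ at $\xi^i$ tends to a positive multiple of $Q_i^{-1}$.

The matrix $BQ_i^{-1}$ is symmetric if and only if $Q_iB=B^\top Q_i$. For $i=3$, this makes $B$ symmetric. For $i=2$, it makes $B$ commute with $\Lambda$, so $B$ is diagonal. For $i=1$, it makes $B$ commute with $\Gamma$, so consecutive diagonal entries of $B$ are equal. The limiting triple is therefore rigid. By continuity of $D$, so is the triple for some finite $L$. This defines $F^*$.

*Mixtures.* The population $(1-t)F+tF^*$ is a mixed logit with Jacobian $(1-t)H+tH^*$, which is invertible for all $t\in[0,1]$. Fix $x$, and consider the three points $\xi^i-(x_j^\top\beta^*)_{j\le J}$. At these points $D$ is a rational function of $t$ that is nonzero at $t=1$. It therefore has finitely many zeros.

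Let $x$ range over a countable dense subset of $\mathcal X$, and exclude the resulting countable set of values of $t$. For any other $t$ and each such $x$, view $D$ as a function of three values of $\xi_1$ and a common value of $\xi_{-1}$. It is real analytic on $\mathbb R^{J+2}$ and not identically zero, so it does not vanish identically on any open set. Every nonempty open subset of $\Omega$ contains $\{x\}\times C$ for one of these $x$ and some open cube $C$. Hence it contains three points as required by Assumption 5. ∎
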